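\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rmks}[lemma]{Remarks}

\newcommand{\ot}{\otimes}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}
\title{Hopf algebras of dimension 32}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the Hopf algebras $H$ of dimension 32,
over an algebraically closed field of characteristic zero, such that
neither $H$ nor $H^*$ has the Chevalley property. Each of them is an
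extension of a pointed Hopf algebra of dimension 16 by the group
algebra of order 2. We also show that there are infinitely many of
them up to isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $0$.
Kaplansky's problem asks for the Hopf algebras over $k$ of a given
dimension. It is solved in dimensions $p$ \cite{Z}, $p^2$ \cite{Ng1}
and $pq$ \cite{ZLY}, where $p$ and $q$ are primes, and in many small
dimensions; see the survey \cite{BG}.

\smallbreak A Hopf algebra $H$ has the \emph{Chevalley property} when
its coradical is a Hopf subalgebra. Equivalently, tensor products of
simple $H$-comodules are semisimple. If $H$ or $H^*$ has this
property, then the lifting method describes it in terms of a
semisimple Hopf algebra and a connected braided Hopf algebra. No
general method applies to the remaining ones. We call $H$
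\emph{exceptional} if neither $H$ nor $H^*$ has the Chevalley property.

\smallbreak Garc\'\i a and Vay \cite{GV} finished the classification in
dimension 16 by showing that no exceptional Hopf algebra occurs there.
Ng and Wang \cite{NW} recently proved that in dimension 24 there is
just one, up to duality. With their result, 32 has become the smallest
dimension in which the structure of the non-semisimple Hopf algebras is
unknown. It is also the smallest one with infinitely many isomorphism
classes. The pointed Hopf algebras of dimension 32 were listed by
Gra\~na \cite{Gr}, and triangular families were given in \cite{EG1}.
The exceptional Hopf algebras constructed in \cite{NW} never have prime
power dimension, and we know of no earlier example of dimension 32.

\smallbreak Our main result is the following.

\begin{theorem}\label{main}
A Hopf algebra $H$ of dimension $32$ is exceptional if and only if
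there are exact sequences of Hopf algebras
$$
K\hookrightarrow H\twoheadrightarrow k[C_2]
\qquad\mbox{and}\qquad
K'\hookrightarrow H^*\twoheadrightarrow k[C_2],
$$
where $K$ and $K'$ are pointed Hopf algebras of dimension $16$ whose
duals do not have the Chevalley property. In this case both $H$ and
$H^*$ contain a central group-like element of order $2$.
\end{theorem}

The candidates for $K$ form a finite list, see \cite[Sec. 4.2, Table
2]{B}. Together with a construction given below, Theorem \ref{main}
yields this description of dimension 32.

\begin{theorem}\label{main2}
Every Hopf algebra $H$ of dimension $32$ belongs to exactly one of the
following classes.
\begin{enumerate}[(i)]
\item $H$ is semisimple.
\item The coradical of $H$ is a Hopf subalgebra of dimension $2$, $4$,
$8$ or $16$.
\item $H$ does not have the Chevalley property and $H^*$ is as in (ii).
\item $H$ is exceptional, and it has a normal pointed Hopf subalgebra
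of dimension $16$.
\end{enumerate}
The class (iv) contains infinitely many isomorphism classes.
\end{theorem}

\begin{proof}
The dimension of a Hopf subalgebra divides 32 by \cite{NZ}. The
coradical is larger than $k$, because $H$ has no non-zero primitive
elements. Hence a Hopf algebra that is not exceptional is in one of the
first three classes. The exceptional ones are in (iv) by Theorem
\ref{main}. The last assertion follows from Theorem \ref{family}.
\end{proof}

\begin{rmks}
(i) In particular, if $H$ has dimension 32 and no proper non-trivial
normal Hopf subalgebra, then $H$ or $H^*$ has the Chevalley property.

\smallbreak (ii) Theorem \ref{main2} is a structure theorem, and we do
not enumerate the isomorphism classes. We prove nothing new about (i).
For the other classes, the enumeration is reduced to computing liftings
and extensions of known Hopf algebras of dimension at most 16. The
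extensions in (iv) correspond to actions of $C_2$ on the tensor
category of $K$-modules, see \cite{NW}.
\end{rmks}

The strategy comes from \cite{GV}. One goes through the possible
coradicals, finds a simple subcoalgebra of dimension 4 stable under the
antipode, and controls the Hopf subalgebra it generates by putting the
antipode and the group-like translations in normal form, as in
\cite{S} and \cite{Na}. An extension by $k[C_2]$ then transfers the
information to the dual. In dimension 32 there are too many coradicals
to treat one at a time. We cut them down by counting projective covers,
as in \cite{EG2,Ng2,CN}, together with a parity result derived from a
lemma of \cite{ZLY}. One configuration, with a simple subcoalgebra of
dimension 9, survives the counting and needs a separate argument.

\smallbreak Section \ref{sec:proj} contains the facts on projective
comodules. In Section \ref{sec:ext} we give a criterion for a Hopf
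algebra of dimension $2^a$ to be an extension by $k[C_2]$. The
exceptional family is built in Section \ref{sec:family}. Section
\ref{sec:simple} deals with simple subcoalgebras of dimensions 4 and 9.
Theorem \ref{main} is proved in Section \ref{sec:proof}.

\smallbreak All Hopf algebras and comodules are finite-dimensional. We
write $\D$, $\e$, $S$ for the structure maps of $H$, $G(H)$ for its
group of group-likes, $H_0$ for its coradical and $L_h$ for left
multiplication by $h$. The set of isomorphism classes of simple right
comodules is $\Irr H$, and $[M:V]$ is the multiplicity of $V$ as a
composition factor of $M$. The one-dimensional comodule given by
$g\in G(H)$ is $k_g$, and $k=k_1$. As in \cite{GV}, $H$ is \emph{of
type} $(n_1,n_2,\dots)$ if it has $n_i$ simple comodules of dimension
$i$. A \emph{comatrix basis} of a simple coalgebra is a basis
$\{e_{ij}\}$ with $\D(e_{ij})=\sum_le_{il}\ot e_{lj}$ and
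$\e(e_{ij})=\delta_{ij}$.

We use freely the Nichols--Zoeller theorem \cite{NZ}, and the
equivalence of semisimplicity, cosemisimplicity and $S^2=\id$
\cite{LR1,LR2}. By Radford's formula \cite{R}, the order of $S$ is a
power of 2 when $\dim H$ is, and $S^4=\id$ when $G(H)$ and $G(H^*)$ are
trivial.

\section{Projective comodules}\label{sec:proj}

\subsection{Multiplicities}
The facts in this subsection can be found in \cite{L} and \cite[Ch.
6]{EGNO}. Projective and injective $H$-comodules coincide, and they are
stable under tensoring with arbitrary comodules. For $V\in\Irr H$, let
$P(V)$ and $I(V)$ be its projective cover and its injective hull, and
put $p(V)=\dim P(V)$. We have $I(V)\simeq P(V')$ for some simple $V'$
with $\dim V'=\dim V$. Moreover,
$$
p(V)=\dim I(V)=p(V^*)=p(k_g\ot V),\qquad g\in G(H).
$$
The regular comodule $H$ is isomorphic to $\bigoplus_VP(V)^{\dim V}$.
Hence
\begin{align}
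\dim H&=\sum_{V\in\Irr H}\dim V\cdot p(V),\label{dim}\\
p(V)=[H:V]&=\sum_{W\in\Irr H}\dim W\cdot[P(W):V].\label{reg}
\end{align}
By adjunction, for $U$ simple and $X$ arbitrary,
\begin{equation}\label{tens}
P(U)\ot X\simeq\bigoplus_{W\in\Irr H}P(W)^{[W\ot X^*:U]}.
\end{equation}
Finally, $\Ext^1(k_g,k_g)=0$, since $H$ has no non-zero primitives.

\subsection{Parity}
An isomorphism $\phi:M\to M^{**}$ is in particular a linear
endomorphism of $M$. Its trace is the composition
\begin{equation}\label{trace}
k\longrightarrow M\ot M^*\overset{\phi\ot\id}\longrightarrow
M^{**}\ot M^*\longrightarrow k .
\end{equation}
The next argument is standard, cf. \cite{EG2,Ng2}.

\begin{lemma}\label{odd}
Let $\dim H$ be a power of $2$ and let $M\simeq M^{**}$ be an
indecomposable comodule of odd dimension. Then $k$ is a direct summand
of $M\ot M^*$.
\end{lemma}

\begin{proof}
Let $2^r$ be the order of $S^2$ and let $\phi:M\to M^{**}$ be an
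isomorphism. Then $\phi^{2^r}$ is an automorphism of the indecomposable
comodule $M$, so it has a single eigenvalue. After rescaling $\phi$, we
may assume that its eigenvalues are $2^r$-th roots of unity. These are
congruent to 1 modulo the prime above 2, and there is an odd number of
them. Thus \eqref{trace} is not zero.
\end{proof}

\begin{prop}\label{even}
If $H$ is non-semisimple and $n=\dim H$ is a power of $2$, then every
projective $H$-comodule has even dimension.
\end{prop}

\begin{proof}
Let $\chi_V\in H$ be the character of a comodule $V$. We first recall
from \cite[Sec. 2.1]{ZLY} that $\Tr(L_{\chi_V})\in n\ZZ$. Indeed, the
character $\rho\in H^*$ of the regular $H$-module satisfies
$\rho^2=n\rho$, and $\Tr(L_{\chi_V})=\rho(\chi_V)$ is the trace of
$\rho$ on $V$.

Let $\ZZ_2$ be the ring of $2$-adic integers and let $\Lambda$ be the
Grothendieck ring of $H$-comodules tensored with $\ZZ_2$. Choose a
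field $F$ containing $k$ and $\ZZ_2$. Characters embed $\Lambda$ in
$H\ot_kF$. If $f\in\Lambda$ is an idempotent, then $\Tr(L_f)$ is an
integer between $0$ and $n$ that lies in $n\ZZ_2$. So $f=0$ or $f=1$.
Since $\Lambda$ is finite over $\ZZ_2$, it is a local ring. Its maximal
ideal must be the kernel of the dimension modulo 2.

Assume that some projective comodule has odd dimension. Its class is a
unit, so the ideal spanned by the $[P(V)]$ is $\Lambda$. By comparing
ranks, the $[P(V)]$ form a $\ZZ_2$-basis. Write $1=\sum_Va_V[P(V)]$. By
uniqueness, $a_{V^{**}}=a_V$. The non-trivial orbits of
$V\mapsto V^{**}$ have even length, and $1=\sum_Va_Vp(V)$. Hence $p(V)$
is odd for some $V\simeq V^{**}$. By \ref{odd}, $k$ is a summand of
$P(V)\ot P(V)^*$. Then $k$ is projective and $H$ is cosemisimple, a
contradiction.
\end{proof}

\section{Extensions}\label{sec:ext}

We refer to \cite[Sec. 2]{GV} for exact sequences of Hopf algebras.
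Part (ii) of the next lemma is the radical argument of \cite[Sec.
5]{GV}, where it is attributed to earlier work of Garc\'\i a.

\begin{lemma}\label{chev}
(i) The Chevalley property passes to quotient Hopf algebras.

(ii) Let $K\hookrightarrow H\twoheadrightarrow k[C_2]$ be exact. Then
$H^*$ has the Chevalley property if and only if $K^*$ does.
\end{lemma}

\begin{proof}
(i) Let $\pi:H\to B$ be an epimorphism and let $H_0$ be a Hopf
subalgebra. Then $\pi(H_0)$ is a semisimple Hopf subalgebra, so it is
contained in $B_0$. It contains $B_0$ by \cite[Cor. 5.3.5]{Mo}.

(ii) One implication follows from (i). If $K^*$ has the Chevalley
property, then $\Rad K$ is a Hopf ideal of $K$. As an algebra, $H$ is a
crossed product of $K$ and $C_2$. So $(\Rad K)H$ is a nilpotent ideal,
and the quotient by it is semisimple by \cite[Thm. 7.4.2]{Mo}. Thus
$\Rad H=(\Rad K)H$, which is a Hopf ideal.
\end{proof}

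A Hopf subalgebra will be called \emph{split} if it has a complementary
subcoalgebra. Equivalently, it is a sum of blocks, that is, of
indecomposable summands of the coalgebra $H$. The following proof
imitates the one showing that normalizers grow in a finite $p$-group.

\begin{prop}\label{grading}
Assume that the dimensions of $H$ and of all its simple comodules are
powers of $2$. If $H$ has a proper split Hopf subalgebra, then there is
an exact sequence $K\hookrightarrow H\twoheadrightarrow k[C_2]$, and
$H^*$ has a central group-like element of order $2$.
\end{prop}

\begin{proof}
Let $K$ be a maximal proper split Hopf subalgebra and let $m=\dim K$.
Then $K$ is a projective $H$-comodule and $P(k)$ is a $K$-comodule.

For $X,X'\in\Irr H$, write $X\sim X'$ if $X'$ is a composition factor
of $U\ot X\ot U'$ for some $K$-comodules $U,U'$. This relation is
reflexive and transitive. Since $P(X)$ is a summand of $P(k)\ot X$, we
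have $X\sim X'$ for every composition factor $X'$ of $P(X)$. The
relation is also symmetric: a non-zero map $P(X')\to U\ot X\ot U'$
gives a non-zero map $U_1\ot P(X')\ot U_1'\to X$, where $U_1$, $U'_1$
are duals of $U$, $U'$. Therefore $H=\bigoplus_YH_Y$ as a coalgebra,
where $Y$ runs over the equivalence classes and
$H_Y\simeq\bigoplus_{V\in Y}P(V)^{\dim V}$. One of the summands is $K$.
Each $H_Y$ is stable under multiplication by $K$ on both sides, so $m$
divides $\dim H_Y$.

\smallbreak We claim that $\dim H_Y$ is a power of 2. Fix $X'\in Y$ and
put
$$
\varphi(M)=\dim\Hom(K\ot M\ot K,X').
$$
As $K$ is projective, $\varphi$ is additive on exact sequences. From
$K\ot K\simeq K^m$ we see that the ratio $\varphi(M)/\dim M$ has the
same value at $X$ and at $K\ot X\ot K$. For $X\in Y$, the composition
factors of $K\ot X\ot K$ are exactly the elements of $Y$. Choosing
$X\in Y$ with the largest ratio, we conclude that the ratio is constant
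on $Y$. On the other hand, $K\ot H\ot K\simeq H^{m^2}$ implies
$K\ot H_Y\ot K\simeq H_Y^{m^2}$, so $\varphi(H_Y)=m^2\dim X'$. Comparing
the ratios at $X'$ and at $H_Y$ gives
$$
\varphi(X')\dim H_Y=m^2(\dim X')^2,
$$
and the claim follows.

\smallbreak Since $\dim H/m$ is even, the number of classes with
$\dim H_Y=m$ is even. Duality permutes these classes, its order is a
power of 2, and it fixes $\Irr K$. So it fixes another such class $Y$.
For $X\in Y$ and $U\in\Irr K$, all composition factors of $U\ot X^*$
are in $Y$. Hence
$$
\dim\Hom(H_Y\ot X,U)=\dim\Hom(H_Y,U\ot X^*)=\dim U\dim X.
$$
Thus the projective comodule $H_Y\ot X$ contains $K^{\dim X}$, and they
are equal by dimension. It follows that $H_YH_Y\subseteq K$. Then
$K\oplus H_Y$ is a split Hopf subalgebra, and it is $H$ by maximality.

Let $c$ generate $C_2$. The map $a+b\mapsto\e(a)+\e(b)c$, for $a\in K$
and $b\in H_Y$, is a Hopf algebra epimorphism $H\to k[C_2]$ with
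coinvariants $K$. The character $a+b\mapsto\e(a)-\e(b)$ is central in
$H^*$, because $K$ and $H_Y$ are subcoalgebras.
\end{proof}

\section{Exceptional Hopf algebras of dimension 32}\label{sec:family}

Let $B$ be the algebra generated by $s,t,x,y$ and a central element
$c$, with relations
$$
\begin{array}{c}
s^2=t^2=c^2=1,\qquad tst=sc,\qquad sx=-xs,\qquad sy=-ys,\\
\noalign{\smallskip}
txt=y,\qquad x^2=y^2=0,\qquad xy+yx=1-c.
\end{array}
$$
It is a crossed product of $C_2\times C_2$ with a Clifford algebra of
rank 4 over $k[\langle c\rangle]$, so $\dim B=32$. It is a pointed Hopf
algebra over the dihedral group of order 8, where $s,t,c$ are
group-likes and
$$
\D(x)=x\ot1+s\ot x,\qquad\D(y)=y\ot1+sc\ot y.
$$

For $\lambda\in k$, let $J=1\ot1+\lambda\,xs\ot x$. This is the usual
twist of the Sweedler algebra $k\langle s,x\rangle$; twists of this
kind also produce the families in \cite{EG1}. Indeed, both
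$(J\ot1)(\D\ot\id)(J)$ and $(1\ot J)(\id\ot\D)(J)$ equal
$$
1\ot1\ot1+\lambda(xs\ot x\ot1+xs\ot s\ot x+1\ot xs\ot x).
$$
Let $B_\lambda$ be the Hopf algebra with underlying algebra $B$ and
comultiplication $\D_\lambda=J\D(\,\cdot\,)J^{-1}$.

\begin{theorem}\label{family}
If $\lambda\neq0$, then $B_\lambda$ is exceptional. If
$\lambda,\mu\neq0$ and $B_\lambda\simeq B_\mu$, then $\mu=\pm\lambda$.
\end{theorem}

\begin{proof}
The algebra $(1-c)B$ is a crossed product of a matrix algebra with a
finite group. So $B$ has a simple projective module $X$. The module
$X\ot X^*$ is projective and maps onto $k$, while $B$ is not
semisimple. Hence $X\ot X^*$ is not semisimple, and $B_\lambda^*$ does
not have the Chevalley property.

\smallbreak Let $K=k\langle s,c,x,y\rangle$. Then
$B_\lambda=K\oplus Kt$ as a coalgebra. The twist does not change the
coproducts of $s$, $c$ and $x$, and
$$
\D_\lambda(y)=\D(y)+\lambda\bigl(cx\ot(1-c)-(1-c)s\ot x\bigr).
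$$
It follows that $y_\lambda:=y+\lambda(1+c)x$ satisfies
$\D_\lambda(y_\lambda)=y_\lambda\ot1+sc\ot y_\lambda$. It also
satisfies the same relations with $s,c,x$ as $y$ does. Therefore
$(K,\D_\lambda)\simeq(K,\D)$ is pointed.

Let $Q=B_\lambda/(c-1)$ and let $E$ be the image of $K$ in $Q$. On $E$
we have $\D_\lambda=\D$, whereas
$$
\D_\lambda(t)=F\,(t\ot t),\qquad
F=(1\ot1+\lambda\,xs\ot x)(1\ot1-\lambda\,ys\ot y).
$$
We claim that $Et$ contains no group-like. Otherwise
$\D(a)F=a\ot a$ for some $a\in E$ with $\e(a)=1$. Write
$a=a_0+a_1+a_2$ according to the total degree in $x,y$. Then
$a_0\in\{1,s\}$, and replacing $a$ by $sa$ if necessary we may assume
$a_0=1$. In degree 1 we find that $a_1$ is primitive, so $a_1=0$. In
degree 2 we find
$$
\D(a_2)+\lambda(xs\ot x-ys\ot y)=a_2\ot1+1\ot a_2.
$$
But $a_2$ is a combination of $xy$ and $xys$. The terms of degree 2 in
$x$ then give $\lambda=0$, and the claim is proved.

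Thus $Q$ is not pointed, and so $\dim Q_0>4=\dim Q/\Rad Q$. Hence $Q_0$
cannot be a semisimple subalgebra of $Q$. By \ref{chev} (i),
$B_\lambda$ does not have the Chevalley property.

\smallbreak Now let $f:B_\lambda\to B_\mu$ be an isomorphism. By the
claim, $K$ is the sum of the blocks containing a group-like, and $Kt$
is the sum of the others. So $f$ preserves both. It fixes $c$, which is
the only non-trivial central group-like, and it permutes $\{s,sc\}$.
The elements $v$ that anticommute with $s$ and satisfy
$\D_\lambda(v)=v\ot1+g\ot v$ form the line $kx$ for $g=s$, and the line
$ky_\lambda$ for $g=sc$. Hence $f$ maps $\{kx,ky_\lambda\}$ to
$\{kx,ky_\mu\}$.

We pass to the quotients by $c-1$. There $f$ preserves $W=kx\oplus ky$,
and $f(t)=at$ with $a\in E$ invertible. Conjugation by $t$ preserves
$W$, hence so does conjugation by $a$. If $a\equiv\alpha+\beta s$
modulo $\Rad E$, then
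$$
awa^{-1}\equiv w(\alpha-\beta s)(\alpha+\beta s)^{-1}
\pmod{(\Rad E)^2},\qquad w\in W.
$$
So $(\alpha-\beta s)(\alpha+\beta s)^{-1}$ is a scalar. It is $\pm1$,
because its values at $s=1$ and $s=-1$ are inverse to each other. Thus
$f$ commutes on $W$, up to sign, with conjugation by $t$. In the basis
$\{x,y_\lambda\}$, where now $y_\lambda=y+2\lambda x$, this conjugation
has diagonal entries $-2\lambda$ and $2\lambda$. The matrix of $f$ in
the bases $\{x,y_\lambda\}$ and $\{x,y_\mu\}$ is monomial, so
$\mu=\pm\lambda$.
\end{proof}

\section{Hopf algebras generated by simple coalgebras}\label{sec:simple}

\subsection{Known results}
By \cite{S}, there is a unique Hopf algebra $\cA$ of dimension 8 that
is neither semisimple nor pointed. As a coalgebra, it is the direct sum
of a Sweedler algebra and a simple coalgebra of dimension 4. We shall
use the following results.

\begin{theorem}\label{known}
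\begin{enumerate}[(i)]
\item \cite{GV} If a Hopf algebra of dimension $16$ does not have the
Chevalley property, then its dual is pointed.
\item \cite{Ma,S,GV} Every Hopf algebra of dimension $8$ or $16$ has a
non-trivial group-like element.
\item \cite[Prop. 1.3]{Na} Let $H$ be non-semisimple and generated by a
simple subcoalgebra of dimension $4$ stable under $S$. Then there is an
exact sequence $k^\Gamma\hookrightarrow H\twoheadrightarrow A$, where
$\Gamma$ is a finite group and $A^*$ is pointed.
\item \cite{GG} The Nichols algebra of a two-dimensional simple
Yetter--Drinfeld module over $\cA$ has dimension $8$ or is
infinite-dimensional.\qed
\end{enumerate}
\end{theorem}

\subsection{Simple subcoalgebras of dimension 4}
The next lemma refines the use of $L_g$ in \cite[Sec. 4]{GV}.

\begin{lemma}\label{four}
Let $C\subset H$ be a simple subcoalgebra of dimension $4$ with simple
comodule $V$. Assume that $S(C)=C$, that $S^2_{|C}\neq\id$, and that
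$gC=C$ for some $g\in G(H)$ of order $2$. Then the composition factors
of $V\ot V$ are $k,k,k_g,k_g$, and $C$ generates a Hopf subalgebra
isomorphic to $\cA$.
\end{lemma}

\begin{proof}
Since $1\in C\,S(C)$, the coalgebra automorphism $L_g$ of $C$ is not
the identity. By \cite[Thm. 1.4]{S} there is a comatrix basis with
$ge_{ij}=(-1)^{i-j}e_{ij}$. The automorphism group of $C$ is
$\mathrm{PGL}_2(k)$, and $S^2$ commutes with $L_g$. So $S^2_{|C}$ is
conjugation by a diagonal or an antidiagonal matrix.

In the diagonal case, $S^2(e_{ij})=\omega^{i-j}e_{ij}$ for some
$\omega\in k^\times$. Multiply the identities
$\sum_le_{1l}S(e_{l1})=1=\sum_le_{l2}S^{-1}(e_{2l})$ on the left by
$\frac12(1-g)$. We obtain
$$
e_{12}S(e_{21})=\tfrac12(1-g)=e_{12}S^{-1}(e_{21}).
$$
Then $\omega=1$, against the hypothesis.

So the matrix is antidiagonal, and the isomorphisms $V\to V^{**}$ have
trace zero. Let $M=V\ot V$. As $V\simeq V^*\simeq k_g\ot V$, each of
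$k$ and $k_g$ occurs exactly once in the socle and once in the top of
$M$. By \eqref{trace} the composition $k\to M\to k$ is zero, and the
same holds for $k_g$. Hence $M$ is an extension of $k\oplus k_g$ by
itself. Since $k$ and $k_g$ have no self-extensions, $M=N\oplus N'$
with $N$, $N'$ indecomposable of dimension 2 and with socles $k$,
$k_g$. From $k_g\ot M\simeq M$ we get $N'\simeq k_g\ot N$. Therefore
the coefficient space $C^2$ of $M$ is spanned by $1,g,z,gz$, where $z$
is a non-trivial skew-primitive.

By rigidity, $V$ is a summand of
$V^{\ot3}=(N\ot V)\oplus(k_g\ot N\ot V)$. The composition factors of
$N\ot V$ are $V,V$, so it splits and $V^{\ot3}\simeq V^4$. Thus
$C^3=C$, and the Hopf subalgebra generated by $C$ is $C\oplus C^2$. Its
dimension is 7 or 8, and it is even because $g\in C^2$. It is neither
semisimple nor pointed, so it is $\cA$.
\end{proof}

\begin{lemma}\label{overA}
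Let $\dim H=32$ and assume that $H_0$ generates a Hopf subalgebra
isomorphic to $\cA$. Then $\Ext^1(k,V)=0$ for the simple comodule $V$
of dimension $2$.
\end{lemma}

\begin{proof}
Write $\cA=T\oplus C$, with $T$ the Sweedler algebra and $C$ simple;
note that $TC=C$. By \cite{AC}, the wedge powers
$H_{[0]}=\cA\subset H_{[1]}\subset\cdots$ form a Hopf algebra
filtration. The associated graded Hopf algebra is $R\#\cA$, where
$R=\bigoplus_nR^n$ is a graded Hopf algebra in the category of
Yetter--Drinfeld modules over $\cA$. Here $R^0=k$, the elements of
$R^1$ are primitive, and $\dim R=4$.

Suppose that $\Ext^1(k,V)\neq0$. The coefficients of a non-split
extension give $z_1,z_2\in H_{[1]}$ with
$\D(z_i)=\sum_je_{ij}\ot z_j+z_i\ot1$, where $\{e_{ij}\}$ is a comatrix
basis of $C$. They are not both in $\cA$, since $k$ and $V$ lie in
different blocks of $\cA$. So $H_{[1]}/\cA=R^1\#\cA$ has a non-zero
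sub-bicomodule which is a left $C$-comodule and a right $T$-comodule.

If $R^1$ were a $T$-comodule, then $R^1\#T$ would be a $T$-bicomodule
and $R^1\#C$ a $C$-bicomodule, which is incompatible with the above.
Hence the comodule $R^1$ has a composition factor of dimension 2. The
top component of $R$ consists of integrals, so it has dimension 1. It
follows that $R^1$ is simple of dimension 2. Its Nichols algebra is a
subquotient of $R$, and this contradicts \ref{known} (iv).
\end{proof}

\subsection{Simple subcoalgebras of dimension 9}
The computation below is a degenerate instance of the calculus of
trivalent vertices in \cite{MPS}, written in algebraic form.

\begin{lemma}\label{nine}
Assume that $S^4=\id$. Then there is no self-dual simple comodule $V$
of dimension $3$ such that $V\ot V\simeq k\oplus P(V)$, where $P(V)$
has socle $V$ and $[P(V):V]=2$.
\end{lemma}

\begin{proof}
Suppose that $V$ is such a comodule. The spaces $\Hom(V\ot V,k)$ and
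$\Hom(V\ot V,V)$ have dimension 1. They are spanned by a non-degenerate
form $b$ and by a surjective product $x\ot y\mapsto xy$. The product
vanishes on the socle $k\oplus V$ of $V\ot V$. The form vanishes on the
summand $V$ of the socle but not on $k$. By self-duality,
$\Hom(V^{\ot3},k)$ has dimension 1, so
$$
b(xy,z)=\mu\,b(x,yz)\qquad\mbox{for some }\mu\neq0.
$$
Likewise $\Hom(V^{\ot3},V)\simeq\End(V\ot V)$ has dimension 3. The maps
\begin{equation}\label{basis}
(xy)z,\qquad b(x,y)z,\qquad b(y,z)x
\end{equation}
form a basis of it. Indeed, only the third one survives when $x\ot y$
is restricted to the summand $V$ of the socle, and restriction to $k$
then separates the other two. Symmetrically, we get a basis on
replacing $(xy)z$ by $x(yz)$. Hence
\begin{equation}\label{assoc}
(xy)z=\lambda\,x(yz)+\gamma\,b(x,y)z+\delta\,b(y,z)x,
\qquad\lambda\neq0.
\end{equation}

Let $\sum e_i\ot e^i$ be the tensor with
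$\sum b(x,e_i)e^i=x=\sum e_i\,b(e^i,x)$. It spans $k\subset V\ot V$.
The morphisms $v\mapsto\sum ve_i\ot e^i$ and $v\mapsto\sum e_i\ot e^iv$
take values in the summand $V$ of the socle. Therefore
\begin{equation}\label{bubble}
\sum e_ie^i=\sum(ve_i)e^i=\sum e_i(e^iv)=0,\qquad\sum b(ve_i,e^i)=0.
\end{equation}

Put $d=\sum b(e_i,e^i)$. Then $d=\Tr u$, where $u=M^{-1}M^t$ and $M$ is
the Gram matrix of $b$. The matrix $u$ has determinant 1 and is
conjugate to its inverse. It gives an isomorphism between $V$ and
$V^{**}$, so $u^2$ is a scalar because $S^4=\id$. This scalar has
square 1 and cube 1. Thus $u^2=1$ and $d\in\{3,-1\}$.

Substituting $\sum e_i\ot e^i$ in \eqref{assoc}, first for $y\ot z$ and
then for $x\ot y$, we get $\gamma+d\delta=0=d\gamma+\delta$. For both
values of $d$ this gives $\gamma=\delta$.

\smallbreak{\it\underline{Case 1}: $\gamma\neq0$.} Substituting
$\sum ve_i\ot e^i$ for $y\ot z$ in \eqref{assoc} yields
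\begin{equation}\label{triangle}
\sum\bigl(x(ve_i)\bigr)e^i=\gamma\mu^{-1}xv.
\end{equation}
Applying \eqref{assoc} twice, we have
\begin{align*}
(xy)(ve_i)={}&x\bigl((yv)e_i\bigr)-\gamma\,b(y,v)xe_i
-\gamma\,b(v,e_i)xy\\
&+\gamma\,b(x,y)ve_i+\gamma\,b(y,ve_i)x.
\end{align*}
Multiply on the right by $e^i$ and sum over $i$. By \eqref{bubble} and
\eqref{triangle},
$$
\gamma\mu^{-1}(xy)v=2\gamma\mu^{-1}x(yv)-\gamma(xy)v.
$$
So $x(yz)$ is a multiple of $(xy)z$. Since \eqref{basis} is a basis,
\eqref{assoc} forces $\gamma=0$, a contradiction.

\smallbreak{\it\underline{Case 2}: $\gamma=0$.} Rewriting $((xy)z)w$ as
a multiple of $x(y(zw))$ in the two possible ways gives
$\lambda^2=\lambda^3$. So $V$ is an associative algebra with $V^2=V$.
As $b$ is non-degenerate, either of $xV=0$ and $Vx=0$ implies $x=0$.

We show that $V$ has a unit. Let $N\neq V$ be its radical and let $e$
be an idempotent lifting the unit of $V/N$. Then $V=eV+N$, and the
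kernel of $x\mapsto xe$ is contained in $N$. If $N^2=0$, this kernel
annihilates $V$, so it is zero. Otherwise $N$ has a basis $\{r,r^2\}$
with $r^3=0$. Then $r^2e\neq0$, since $r^2V\neq0$, and consequently
$re\notin kr^2$. Again the kernel is zero. Thus $e$ is a right unit,
and by symmetry it is a unit.

The coaction $\rho$ of $V$ is multiplicative. So $\rho(e)$ is a left
unit of $\rho(V)(e\ot H)=V\ot H$. Hence $\rho(e)=e\ot1$, which is
impossible because $V$ is simple.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

If the two exact sequences of Theorem \ref{main} exist, then $H$ is
exceptional by \ref{chev} (ii). We turn to the converse.

\smallbreak\emph{From now on, $H$ is an exceptional Hopf algebra of
dimension $32$ and $G=G(H)$.}

\smallbreak Note that $H^*$ is exceptional too, and that neither is
semisimple or pointed. We want to apply \ref{grading} to the blocks
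that contain the group-likes. The main step is the following.

\begin{prop}\label{block}
Assume that $P(k)$ has a composition factor of dimension greater than
$1$. Then $H$ is of type $(1,0,1)$ and $S^4\neq\id$.
\end{prop}

Consider the first radical layer of $P(k)$ in which such a factor
appears. After tensoring with some $k_g$, it provides $V\in\Irr H$ with
$$
d:=\dim V\geq2\qquad\mbox{and}\qquad\Ext^1(k,V)\neq0.
$$
Then $V$ is a composition factor of $P(k)$, whose top and socle have
dimension 1. Also $k$ is a composition factor of $I(V)$, whose top and
socle have dimension $d$. By \ref{even},
\begin{equation}\label{bounds}
p(k)\geq d+2,\qquad p(V)\geq2d+2,\qquad\mbox{and both are even.}
\end{equation}
So $d\leq3$ by \eqref{dim}. We prove \ref{block} in the next two
subsections.

\subsection{Type $(1,0,1)$}
Let $d=3$. Then $p(k)\geq6$ and $p(V)\geq8$. Any further simple
comodule of dimension greater than 1 would add at least 4 to
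\eqref{dim}. Hence $\Irr H=\{k,V\}$ and $p(k)=p(V)=8$. In particular,
$V\simeq V^*$ and $I(V)\simeq P(V)$.

By \eqref{tens}, $P(k)\ot V$ is a sum of $[V\ot V:k]$ copies of $P(V)$.
So $[V\ot V:k]=3$ and $[V\ot V:V]=2$. By \ref{odd}, $V\ot V=k\oplus M$.
The comodule $M$ has composition factors $V,V,k,k$, and by Schur's
lemma $k$ is neither a subcomodule nor a quotient of $M$. Therefore the
socle of $M$ is $V$. Then $M$ embeds in $I(V)$, and $M\simeq P(V)$ by
dimension. Now \ref{nine} shows that $S^4\neq\id$.

\subsection{Types with a simple comodule of dimension 2}
Let $d=2$. We show that this cannot happen. Let $\Sigma$ be the set of
$W\in\Irr H$ with $\dim W=2$ and $p(W)\geq6$. It contains $V$, and it
is stable under duality and under tensoring with the $k_g$. By
\eqref{dim} and \eqref{bounds},
\begin{equation}\label{count}
32\geq|G|\,p(k)+2\sum_{W\in\Sigma}p(W)\geq4|G|+12|\Sigma|.
\end{equation}
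So $|\Sigma|\leq2$ and $|G|\in\{1,2,4\}$. In \eqref{reg}, the top of
$P(V)$ and the socle of $I(V)$ contribute 2 each. Hence
\begin{equation}\label{pV}
p(V)=\sum_{g\in G}[P(k_g):V]+4+r,\qquad
\mbox{where }r=0\mbox{ or }r\geq2.
\end{equation}

\begin{lemma}
$H$ is not of type $(4,n_2,\dots)$.
\end{lemma}

\begin{proof}
If $|G|=4$, then $\Sigma=\{V\}$ by \eqref{count}. Thus $V\simeq V^*$
and $k_g\ot V\simeq V$ for all $g\in G$. It follows that
$V\ot V\simeq\bigoplus_{g\in G}k_g$. Moreover, $V$ occurs in each
$P(k_g)$, so $p(V)\geq8$ by \eqref{pV}. Then \eqref{dim} leaves no room
for other simple comodules. So $H$ has the Chevalley property, a
contradiction.
\end{proof}

\begin{lemma}
$H$ is not of type $(1,n_2,\dots)$.
\end{lemma}

\begin{proof}
Let $G=1$ and suppose first that $V\simeq V^*$. The Hopf subalgebra
generated by the coefficients of $V$ has dimension at least 8, so it is
$H$ by \ref{known} (ii). The group $\Gamma$ in \ref{known} (iii) is a
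2-group without non-trivial linear characters. So $\Gamma=1$ and $H^*$
is pointed, a contradiction.

Hence $\Sigma=\{V,V^*\}$ has two elements. By \eqref{count}, $p(V)=6$
and $p(k)\leq8$. Since $V$ occurs in $P(k)$, \eqref{pV} gives
$[P(k):V]=2$. As $G=1$, the comodule $P(k)$ is self-dual, so
$[P(k):V^*]=2$ as well. Counting its top and socle, we get
$p(k)\geq10$, again a contradiction.
\end{proof}

\begin{lemma}
$H$ is not of type $(2,n_2,\dots)$.
\end{lemma}

\begin{proof}
Let $G=\{1,g\}$. If $|\Sigma|=2$, then equality holds throughout
\eqref{count}. So $p(k)=4$, $\Irr H=\{k,k_g\}\cup\Sigma$, and $p(W)=6$
for $W\in\Sigma$. By \eqref{tens}, the comodule $P(k)\ot V$ of
dimension 8 is then a sum of comodules of dimension 6, which is absurd.

Thus $\Sigma=\{V\}$, and the coefficient coalgebra $C$ of $V$ satisfies
$S(C)=C=gC$. Let $L$ be the Hopf subalgebra generated by $C$. Suppose
that $S^2_{|C}=\id$. Then $L$ is semisimple, so it has dimension 8 or
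16. This is impossible, because $|G(L)|\leq2$ and none of $6,7,14,15$
is a sum of squares greater than 1. By \ref{four}, $L\simeq\cA$ and
$V\ot V$ has composition factors $k,k,k_g,k_g$.

By \eqref{tens}, $P(k)\ot V$ contains $P(V)^2$, and $P(V)\ot V$
contains $P(k)\oplus P(k_g)$. Therefore
$$
p(k)=p(V)\qquad\mbox{and}\qquad P(V)\ot V\simeq P(k)\oplus P(k_g).
$$
By \eqref{count}, $p(V)$ is 6 or 8.

If $p(V)=8$, then $\Irr H=\{k,k_g,V\}$. So $H_0$ generates $L$, and
\ref{overA} contradicts the choice of $V$.

If $p(V)=6$, then $P(V)\simeq I(V)$ has composition factors $V$, $V$,
$k$ and one more of dimension 1. The comodules whose composition
factors lie in $\{k,k_g,V\}$ are closed under subquotients, tensor
products and duals. So they are the comodules over a Hopf subalgebra
$L'$. They include $P(V)$, hence also $P(k)$ and $P(k_g)$. By
\eqref{dim}, $\dim L'=6+6+12=24$, which does not divide 32.
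\end{proof}

This finishes the proof of Proposition \ref{block}.\qed

\subsection{The remaining types}

\begin{lemma}\label{last}
Assume that all composition factors of $P(k)$ have dimension $1$. Then
there is an exact sequence $K\hookrightarrow H\twoheadrightarrow
k[C_2]$, where $K$ is pointed and $K^*$ does not have the Chevalley
property. Moreover, $H^*$ has a central group-like element of order
$2$.
\end{lemma}

\begin{proof}
The projective covers and the injective hulls of the one-dimensional
comodules are the comodules $k_g\ot P(k)$. So the blocks containing the
group-likes are pointed. Their sum is a split Hopf subalgebra, and it
is proper because $H$ is not pointed.

Since $P(k)\neq k$ and $\Ext^1(k,k)=0$, there is $g\in G$ of order 2.
Suppose that $X\in\Irr H$ has odd dimension greater than 1. By
\ref{even}, $X$ is not projective, so $p(X)\geq2\dim X\geq6$. Also
$k_g\ot X\not\simeq X$, since otherwise the coefficient coalgebra of
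$X$ would be free over $k[\langle g\rangle]$. These two comodules would
contribute at least 36 to \eqref{dim}. Hence all simple comodules have
dimension 1, 2 or 4.

Now \ref{grading} gives the exact sequence and the central group-like.
By \ref{chev} (ii), $K^*$ does not have the Chevalley property. So $K$
is pointed by \ref{known} (i).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that the hypothesis of \ref{last} fails for $H$. By
\ref{block}, $G(H)=1$ and $S^4\neq\id$. Then it fails for $H^*$ too,
since otherwise $H$ would have a group-like of order 2. So $G(H^*)=1$
by \ref{block}, and Radford's formula gives $S^4=\id$, a contradiction.
Hence \ref{last} applies to $H$, and by symmetry to $H^*$.
\end{proof}

\begin{thebibliography}{EGNO}

\bibitem[AC]{AC} N. Andruskiewitsch and J. Cuadra, On the structure of
(co-Frobenius) Hopf algebras, \emph{J. Noncommut. Geom.} \textbf{7}
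(2013), 83--104.

\bibitem[B]{B} M. Beattie, Duals of pointed Hopf algebras, \emph{J.
Algebra} \textbf{262} (2003), 54--76.

\bibitem[BG]{BG} M. Beattie and G. A. Garc\'\i a, Classifying Hopf
algebras of a given dimension, \emph{Contemp. Math.} \textbf{585}
(2013), 125--152.

\bibitem[CN]{CN} Y.-L. Cheng and S.-H. Ng, On Hopf algebras of
dimension $4p$, \emph{J. Algebra} \textbf{328} (2011), 399--419.

\bibitem[EG1]{EG1} P. Etingof and S. Gelaki, On families of triangular
Hopf algebras, \emph{Int. Math. Res. Not.} (2002), 757--768.

\bibitem[EG2]{EG2} P. Etingof and S. Gelaki, On Hopf algebras of
dimension $pq$, \emph{J. Algebra} \textbf{277} (2004), 668--674.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik,
\emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer.
Math. Soc., 2015.

\bibitem[GG]{GG} G. A. Garc\'\i a and J. M. J. Giraldi, On Hopf
algebras over quantum subgroups, \emph{J. Pure Appl. Algebra}
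\textbf{223} (2019), 738--768.

\bibitem[GV]{GV} G. A. Garc\'\i a and C. Vay, Hopf algebras of
dimension 16, \emph{Algebr. Represent. Theory} \textbf{13} (2010),
383--405.

\bibitem[Gr]{Gr} M. Gra\~na, Pointed Hopf algebras of dimension 32,
\emph{Comm. Algebra} \textbf{28} (2000), 2935--2976.

\bibitem[LR1]{LR1} R. G. Larson and D. E. Radford, Finite dimensional
cosemisimple Hopf algebras in characteristic 0 are semisimple, \emph{J.
Algebra} \textbf{117} (1988), 267--289.

\bibitem[LR2]{LR2} R. G. Larson and D. E. Radford, Semisimple
cosemisimple Hopf algebras, \emph{Amer. J. Math.} \textbf{110} (1988),
187--195.

\bibitem[L]{L} M. Lorenz, Representations of finite-dimensional Hopf
algebras, \emph{J. Algebra} \textbf{188} (1997), 476--505.

\bibitem[Ma]{Ma} A. Masuoka, The $p^n$ theorem for semisimple Hopf
algebras, \emph{Proc. Amer. Math. Soc.} \textbf{124} (1996), 735--737.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions
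on rings}, CBMS Reg. Conf. Ser. Math. \textbf{82}, Amer. Math. Soc.,
1993.

\bibitem[MPS]{MPS} S. Morrison, E. Peters and N. Snyder, Categories
generated by a trivalent vertex, \emph{Selecta Math.} \textbf{23}
(2017), 817--868.

\bibitem[Na]{Na} S. Natale, Hopf algebras of dimension 12,
\emph{Algebr. Represent. Theory} \textbf{5} (2002), 445--455.

\bibitem[Ng1]{Ng1} S.-H. Ng, Non-semisimple Hopf algebras of dimension
$p^2$, \emph{J. Algebra} \textbf{255} (2002), 182--197.

\bibitem[Ng2]{Ng2} S.-H. Ng, Hopf algebras of dimension $pq$, II,
\emph{J. Algebra} \textbf{319} (2008), 2772--2788.

\bibitem[NW]{NW} S.-H. Ng and X. Wang, On stable twist 2-groups of
quasi-Hopf algebras, arXiv:2610.40228.

\bibitem[NZ]{NZ} W. D. Nichols and M. B. Zoeller, A Hopf algebra
freeness theorem, \emph{Amer. J. Math.} \textbf{111} (1989), 381--385.

\bibitem[R]{R} D. E. Radford, The order of the antipode of a finite
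dimensional Hopf algebra is finite, \emph{Amer. J. Math.} \textbf{98}
(1976), 333--355.

\bibitem[S]{S} D. \c{S}tefan, Hopf algebras of low dimension, \emph{J.
Algebra} \textbf{211} (1999), 343--361.

\bibitem[ZLY]{ZLY} X. Zhen, G. Liu and J. Yu, Hopf algebras of
dimension $pq$ are trivial, arXiv:2611.39864.

\bibitem[Z]{Z} Y. Zhu, Hopf algebras of prime dimension, \emph{Int.
Math. Res. Not.} (1994), 53--59.

\end{thebibliography}
\end{document}
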